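# The joint spectrum of the Diophantine exponents of a lattice and its dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all possible pairs $(\omega(\Lambda),\omega(\Lambda^*))$ of Diophantine exponents of a lattice in $\mathbb R^d$ and its dual, and we compute the Hausdorff dimension of every level set. This solves two problems of German. We do the same for all $2d-2$ intermediate exponents simultaneously. We also compute the dimension of the set of lattices with a prescribed exact order of approximation, which strengthens a theorem of Moshchevitin.

## 1. Introduction

Let $d\ge2$ and $G=\mathrm{SL}_d(\mathbb R)$. Let $X=G/\mathrm{SL}_d(\mathbb Z)$ be the space of unimodular lattices in $\mathbb R^d$, and let $\Lambda^*$ denote the dual of $\Lambda\in X$. For $x\in\mathbb R^d$ put $|x|=\max|x_i|$ and $\Pi(x)=|x_1\cdots x_d|^{1/d}$. The *Diophantine exponent* of $\Lambda$ is
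$$\omega(\Lambda)=\sup\{\gamma:\ \Pi(x)\le|x|^{-\gamma}\text{ for infinitely many }x\in\Lambda\}.$$
Let $\Omega_d$ be the set of its values, and let $\tilde\Omega_d$ be the set of all pairs $(\omega(\Lambda),\omega(\Lambda^*))$. A lattice is *totally irrational* if neither it nor its dual has a nonzero point in a coordinate hyperplane.

### Previous results

German [G2] proved that $[3-d/(d-1)^2,\infty]\subset\Omega_d$ for $d\ge3$. Moshchevitin [Mo] then proved that $\Omega_d=[0,\infty]$. The spectrum of a weak uniform version of $\omega$ was found in [G5].

German's transference theorem [G1] says that every $(x,y)\in\tilde\Omega_d$ satisfies
$$\frac1{(d-1)^2}\cdot\frac y{1+y}\ \le\ \frac x{1+x}\ \le\ (d-1)^2\frac y{1+y},\tag{1}$$
where $\infty/(1+\infty)=1$. The examples in [G1] give finitely many pairs $(x,\infty)$. Technau and Widmer [TW] obtained totally irrational lattices with $\omega(\Lambda)\le d$ and $\omega(\Lambda^*)=\infty$.

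German asked whether (1) describes $\tilde\Omega_d$ [G3, Problem 3]. He also asked for the Hausdorff dimension of $\{\Lambda:\omega(\Lambda)\ge\lambda\}$ [G3, Problem 2]. To my knowledge, both problems have remained open for every $d\ge3$.

### New results

**Theorem 1.** *The set $\tilde\Omega_d$ consists exactly of the pairs $(x,y)\in[0,\infty]^2$ satisfying (1). For every such pair,*
$$\dim_H\{\Lambda\in X:\ \omega(\Lambda)=x,\ \omega(\Lambda^*)=y\}=d^2-2+\frac1{1+\max(x,y)},$$
*and the totally irrational lattices in this set have the same dimension. For every $\lambda\in[0,\infty]$, both $\{\omega=\lambda\}$ and $\{\omega\ge\lambda\}$ have dimension $d^2-2+1/(1+\lambda)$.*

We deduce this from a theorem on intermediate exponents. Let $\mathfrak a=\{\tau\in\mathbb R^d:\sum\tau_i=0\}$. For $\tau\in\mathfrak a$ put $|\tau|_+=\max\tau_i$ and $D_\tau=\operatorname{diag}(e^{-\tau_1},\dots,e^{-\tau_d})$. For $1\le k\le d-1$ let $\delta_k(\Lambda)$ be the least covolume of a rank $k$ sublattice of $\Lambda$, and set
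$$h_k(\Lambda,\tau)=-\log\delta_k(D_\tau\Lambda),\qquad \Psi_k(\Lambda)=\limsup_{|\tau|\to\infty}\frac{h_k(\Lambda,\tau)}{|\tau|_+}.$$
Up to sign, these are German's lower Schmidt–Summerer exponents of the second type [G4]. One has $\Psi_1=\omega/(1+\omega)$.

Call $(a,b)\in\mathbb R^{d-1}\times\mathbb R^{d-1}$ *admissible* if the following hold.

- **(A1)** $0\le a_1\le1$, the sequence $a_k/k$ is non-increasing, and the sequence $a_k/(d-k)$ is non-decreasing. The same holds for $b$.
- **(A2)** $a_k\le(d-1)b_{d-k}$ and $b_k\le(d-1)a_{d-k}$ for all $k$.

It follows from [G4] that the exponents of a lattice and its dual satisfy these relations. We show that there are no others.

**Theorem 2.** *The set*
$$X(a,b)=\{\Lambda\in X:\ \Psi_k(\Lambda)=a_k,\ \Psi_k(\Lambda^*)=b_k\text{ for }1\le k\le d-1\}$$
*is nonempty if and only if $(a,b)$ is admissible. In that case*
$$\dim_HX(a,b)=d^2-1-\max(a_1,\dots,a_{d-1},b_1,\dots,b_{d-1}),$$
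*and the totally irrational lattices in $X(a,b)$ have the same dimension.*

The last theorem prescribes the decay of $\Pi$ exactly.

**Theorem 3.** *Let $d\ge3$. Let $\varphi:[1,\infty)\to(0,\infty)$ be continuous and non-increasing, with*
$$\sum_{n\ge1}n^{d-2}\varphi(2^n)^d<\infty,\qquad\lambda:=\liminf_{t\to\infty}\frac{\log(1/\varphi(t))}{\log t}<\infty.$$
*Let $\operatorname{Exact}(\varphi)$ be the set of lattices that have infinitely many points with $\Pi(x)<\varphi(|x|)$ but, for each $c<1$, only finitely many with $\Pi(x)<c\varphi(|x|)$. Then*
$$\dim_H\operatorname{Exact}(\varphi)=d^2-2+\frac1{1+\lambda}.$$

The best previous result is [Mo, Theorem 2]. For each $\varepsilon>0$ it gives a lattice with $\liminf\Pi(x)^d/\varphi(|x|)^d\in[1-\varepsilon,1+\varepsilon]$. It assumes $\sum n^{d-1}\varphi(2^n)^d<\infty$, together with a regularity condition that implies continuity and $\lambda<\infty$. Theorem 3 removes $\varepsilon$ and weakens the convergence condition, two improvements that Moshchevitin anticipated, and it also gives the dimension. Our convergence condition is that of the Khintchine-type theorem of Kleinbock and Margulis [KM2].

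### Method

We condition a random lattice to contain a given decomposable $k$-vector. This forces one good approximation, while all other sublattices can still be controlled in every direction $\tau$. We then multiply the densities of infinitely many such conditioned measures, taken at widely separated scales. The use of such products goes back to Kaufman [Ka].

For points of $\mathbb R^n$, the analogous joint spectrum was found by Roy [Ro], related dimensions were computed by Marnat [Ma], and the prototype of Theorem 3 is due to Bugeaud [Bu]. We do not use those results. We use only standard geometry of numbers and measure theory, the Siegel–Weil integration formula, and the equidistribution of expanding horospheres.

## 2. Preliminaries

Put $N=d^2-1$, and let $m$ be the invariant probability measure on $X$. We write $\|\cdot\|$ for the Euclidean norm on exterior powers of $\mathbb R^d$. In Sections 2 and 3, implied constants depend only on $d$ unless indicated.

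Give $G$ the right-invariant Riemannian metric defined by the inner product $\operatorname{tr}(YZ^{\mathsf T})$ on its Lie algebra, and give $X$ the quotient metric. Closed balls in $X$ have the form $B(\Lambda,r)=B_G(r)\Lambda$, where $B_G(r)$ is the closed ball around the identity. If $g\in B_G(r)$ and $r\le1$, the entries of $g^{\pm1}-I$ are $O(r)$. The map $\Lambda\mapsto\Lambda^*$ is an isometry and preserves $m$.

Since $\tau_i-\tau_j\le d|\tau|_+$, the matrices $D_\tau g^{\pm1}D_\tau^{-1}$ are bounded for $g\in B_G(e^{-d|\tau|_+})$. Hence
$$\operatorname{dist}(\Lambda,\Lambda')\le e^{-d|\tau|_+}\quad\Longrightarrow\quad\delta_k(D_\tau\Lambda')\asymp\delta_k(D_\tau\Lambda).\tag{2}$$
The function $h_k$ is continuous in $\Lambda$ and Lipschitz in $\tau$. So in the definition of $\Psi_k$ we may restrict $\tau$ to $\mathfrak a_{\mathbb Z}=\mathfrak a\cap\mathbb Z^d$. The identity $\delta_k(\Lambda^*)=\delta_{d-k}(\Lambda)$ gives
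$$h_k(\Lambda^*,\tau)=h_{d-k}(\Lambda,-\tau).\tag{3}$$

Let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of $\Lambda$. Their product is $\asymp1$, and $\Lambda$ has a basis whose lengths are $\asymp\lambda_i$ [Ca]. Therefore
$$\Lambda=g\operatorname{diag}(\lambda_1,\dots,\lambda_d)\mathbb Z^d\ \text{ with }g^{\pm1}\text{ bounded},\qquad\delta_k(\Lambda)\asymp\lambda_1\cdots\lambda_k.\tag{4}$$

Put $c_{ik}=\min\big(\frac ik,\frac{d-i}{d-k}\big)$. Condition (A1) implies
$$0\le a_k\le k,\qquad c_{ik}a_k\le a_i\qquad(1\le i,k\le d-1).\tag{5}$$

The next lemma is due to German [G4]. We include its short proof.

**Lemma 4.** *For every $\Lambda\in X$, the pair $\big((\Psi_k(\Lambda))_k,(\Psi_k(\Lambda^*))_k\big)$ is admissible, and $\Psi_1(\Lambda)=\omega(\Lambda)/(1+\omega(\Lambda))$.*

*Proof.* We have $e^{-|\tau|_+}\delta_1(\Lambda)\le\delta_1(D_\tau\Lambda)\ll1$, so $0\le\Psi_1\le1$. Apply (4) to $D_\tau\Lambda$. Up to $O(1)$, the number $h_k/k$ is the mean of $-\log\lambda_i$ over $i\le k$, and $h_k/(d-k)$ is the mean of $\log\lambda_i$ over $i>k$. This gives (A1). Condition (A2) follows from (3) and $|-\tau|_+\le(d-1)|\tau|_+$.

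Suppose $0<\psi<\Psi_1$. There are arbitrarily large $\tau$ and nonzero $x\in\Lambda$ with $|x_i|\le e^{\tau_i-\psi|\tau|_+}$ for all $i$. Then
$$\Pi(x)\le e^{-\psi|\tau|_+}\le|x|^{-\psi/(1-\psi)}.$$
Either infinitely many points $x$ occur, or one of them has $\Pi(x)=0$, as do all its multiples. In both cases $\omega\ge\psi/(1-\psi)$.

Conversely, suppose $\gamma>0$, $|x|>1$ and $\Pi(x)\le|x|^{-\gamma}$. Choose positive $y_i\in[|x_i|,|x|]$ with $\prod y_i=|x|^{-d\gamma}$, and define $\tau\in\mathfrak a$ by $e^{\tau_i}=y_i|x|^\gamma$. Then $|\tau|_+=(1+\gamma)\log|x|$ and $|D_\tau x|\le|x|^{-\gamma}$. Thus $\Psi_1\ge\gamma/(1+\gamma)$ whenever $0<\gamma<\omega$. Since $\omega\ge0$ by Minkowski's theorem, the identity follows. ∎

## 3. Conditioned random lattices

Fix $1\le k\le d-1$. Let $\mathcal C_k$ be the cone of nonzero decomposable vectors in $\bigwedge^k\mathbb R^d$. Let $P_k(\Lambda)\subset\mathcal C_k$ be the set of products $v_1\wedge\dots\wedge v_k$ in which $v_1,\dots,v_k$ are part of a basis of $\Lambda$. Thus $\delta_k(\Lambda)=\min\{\|\xi\|:\xi\in P_k(\Lambda)\}$.

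The group $G$ acts transitively on $\mathcal C_k$. The stabiliser $Q_k$ of $\mathbf e=e_1\wedge\dots\wedge e_k$ consists of the matrices
$$\begin{pmatrix}L_1&0\\0&L_2\end{pmatrix}U_Y,\qquad U_Y=\begin{pmatrix}I_k&Y\\0&I_{d-k}\end{pmatrix},\qquad L_1\in\mathrm{SL}_k(\mathbb R),\quad L_2\in\mathrm{SL}_{d-k}(\mathbb R).$$
The orbit $Q_k\mathbb Z^d$ carries a $Q_k$-invariant probability measure $\nu_{\mathbf e}$. To sample from it, choose $L_1$ and $L_2$ by normalised Haar measure in fundamental domains for $\mathrm{SL}_k(\mathbb Z)$ and $\mathrm{SL}_{d-k}(\mathbb Z)$, and choose $Y$ uniformly in $[0,1)^{k\times(d-k)}$, all independently.

Define $\nu_{g\mathbf e}=g_*\nu_{\mathbf e}$. Then $\nu_\xi$ is well defined for all $\xi\in\mathcal C_k$, and $g_*\nu_\xi=\nu_{g\xi}$. We shall use the matrices
$$J_s=\operatorname{diag}(s^{1/k}I_k,\ s^{-1/(d-k)}I_{d-k}),\qquad s>0,$$
which satisfy $J_s\mathbf e=s\mathbf e$. Every $\xi\in\mathcal C_k$ equals $\kappa J_s\mathbf e$ with $s=\|\xi\|$ and some $\kappa\in\mathrm{SO}(d)$.

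The pairs $(\Lambda,\xi)$ with $\xi\in P_k(\Lambda)$ form the homogeneous space $G/(Q_k\cap\mathrm{SL}_d(\mathbb Z))$. This space fibres over both $X$ and $\mathcal C_k$. Integrating in these two ways gives the Siegel–Weil formula [Si, We]: there is a $G$-invariant Radon measure $\sigma$ on $\mathcal C_k$ such that, for all Borel $F\ge0$,
$$\int_X\sum_{\xi\in P_k(\Lambda)}F(\Lambda,\xi)\,dm(\Lambda)=\int_{\mathcal C_k}\int_XF(\Lambda,\xi)\,d\nu_\xi(\Lambda)\,d\sigma(\xi).\tag{6}$$
For $k=1$, the measure $\sigma$ is a constant multiple of Lebesgue measure.

Multiplication by $s$ on $\mathcal C_k=G/Q_k$ is right multiplication by $J_s$, which normalises $Q_k$. The map $g\mapsto J_sgJ_s^{-1}$ multiplies each entry of $Y$ by $s^{d/(k(d-k))}$, so it multiplies Haar measure on $Q_k$ by $s^d$. As $G$ is unimodular,
$$\sigma(sE)=s^d\sigma(E).\tag{7}$$
Summing over dyadic shells, we get $\sigma\{\|\xi\|\le R\}\ll R^d$ for all $R>0$.

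**Lemma 5.** *For all $R>0$ and $\Lambda\in X$,*
$$m\{\delta_k\le R\}\ll R^d,\qquad\#\{\xi\in P_k(\Lambda):\|\xi\|\le R\}\ll\big(R/\delta_k(\Lambda)\big)^d.$$

*Proof.* Denote the counting function by $\mathcal N(\Lambda,R)$. By (6), its integral over $X$ is $\ll R^d$. This gives the first bound.

For $\Lambda$ in a fixed neighbourhood of $\mathbb Z^d$ we have $\mathcal N(\mathbb Z^d,R)\le\mathcal N(\Lambda,2R)$. Integrating over that neighbourhood gives $\mathcal N(\mathbb Z^d,R)\ll R^d$. For general $\Lambda$, the matrix in (4) maps $P_k(\mathbb Z^d)$ onto $P_k(\Lambda)$, and it multiplies the norm of every $k$-vector by a factor $\gg\delta_k(\Lambda)$. The second bound follows. ∎

The next proposition provides all the upper bounds for Hausdorff dimension in this paper.

**Proposition 6.** *For $0\le\alpha\le k$ we have $\dim_H\{\Lambda:\Psi_k(\Lambda)\ge\alpha\}\le N-\alpha$.*

*Proof.* We may assume $\alpha>0$. Fix $0<\alpha'<\alpha$ and a compact set $K\subset X$. A lattice with $\Psi_k\ge\alpha$ lies in infinitely many of the sets
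$$E_\tau=\{\Lambda:h_k(\Lambda,\tau)\ge\alpha'|\tau|_+\},\qquad\tau\in\mathfrak a_{\mathbb Z}.$$
Put $r_\tau=e^{-d|\tau|_+}$. By (2), Lemma 5 and the invariance of $m$, the $r_\tau$-neighbourhood of $E_\tau$ has measure $\ll r_\tau^{\alpha'}$. Taking a maximal $2r_\tau$-separated subset, we cover $E_\tau\cap K$ by $O_K(r_\tau^{\alpha'-N})$ balls of radius $2r_\tau$. The series $\sum_\tau r_\tau^{\alpha'-N+s}$ converges for $s>N-\alpha'$. So the part of our set in $K$ has dimension at most $N-\alpha'$. Let $\alpha'\to\alpha$ and exhaust $X$ by compact sets. ∎

**Lemma 7.** *Let $\xi\in\mathcal C_k$.*

*(a) As $\|\xi\|\to\infty$, the measures $\nu_\xi$ converge weakly to $m$.*

*(b) For all $\varepsilon>0$ and $1\le i\le d-1$,*
$$\nu_\xi\big\{\Lambda:\ \delta_i(\Lambda)\le\varepsilon\min(1,\|\xi\|)^{c_{ik}}\big\}\ll\varepsilon^{1/d}.$$

*(c) If $k=1$, $d\ge3$, and $S\subset\mathbb R^d$ is a Borel set disjoint from $\mathbb Z\xi$, then $\nu_\xi\{\Lambda:\Lambda\cap S\ne\emptyset\}\le\operatorname{vol}S$.*

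*Proof.* (a) The equidistribution of expanding horospheres [KM1, Proposition 2.2.1] says that, for $f\in C_c(X)$ and $\Lambda\in X$,
$$\int_{[0,1]^{k\times(d-k)}}f(J_sU_Y\Lambda)\,dY\longrightarrow\int f\,dm\qquad(s\to\infty).$$
Integrate this against $\nu_{\mathbf e}$, which is invariant under every $U_Y$. Dominated convergence gives $\int f\,d\nu_{s\mathbf e}\to\int f\,dm$. The convergence is uniform over the functions $\Lambda\mapsto f(\kappa\Lambda)$, $\kappa\in\mathrm{SO}(d)$, because they form a compact set in the uniform norm. This proves (a).

For (b) and (c) we may rotate and assume $\xi=s\mathbf e$. The random lattice then consists of the points
$$\big(s^{1/k}L_1(w+Yz),\ s^{-1/(d-k)}L_2z\big),\qquad w\in\mathbb Z^k,\ z\in\mathbb Z^{d-k}.$$
If $z\ne0$, then $Yz$ is uniformly distributed modulo $\mathbb Z^k$. So the expected number of points with $z\ne0$ in a Borel set $S$ is
$$\mathbb E\sum_{z\ne0}s^{-1}\operatorname{vol}_k\{v\in\mathbb R^k:(v,s^{-1/(d-k)}L_2z)\in S\}.\tag{8}$$
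Siegel's theorem [Si] says that, in dimension at least two, the expected number of nonzero points of a random unimodular lattice in a set is the volume of that set. Hence (8) equals $\operatorname{vol}S$ if $d-k\ge2$. This proves (c).

Now let $s\ge1$, $\varepsilon\le1$ and $S=[-\varepsilon,\varepsilon]^d$. If $d-k=1$, then (8) equals $s^{-1}(2\varepsilon)^k\cdot2\lfloor\varepsilon s\rfloor$. So (8) is at most $(2\varepsilon)^d$ in all cases. The expected number of nonzero points in $S$ with $z=0$ is at most $(2\varepsilon)^k/s$. This follows from Siegel's theorem if $k\ge2$, and by direct counting if $k=1$.

Therefore $\nu_{s\mathbf e}\{\delta_1\le\varepsilon\}\ll\varepsilon$, a bound which is trivial for $\varepsilon>1$. Since $\delta_i\gg\delta_1^i$ by (4), we obtain (b) for $s\ge1$.

For $s<1$, the smallest singular value of $\bigwedge^iJ_s$ is $s^{c_{ik}}$. Thus $\delta_i(J_s\Lambda)\ge s^{c_{ik}}\delta_i(\Lambda)$, and (b) follows from the case $s=1$. ∎

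## 4. Imposing infinitely many approximations

Put $u=(1,\dots,1,1-d)\in\mathfrak a$ and $g_t=D_{tu}$. Note that $|tu|_+=t$ for $t\ge0$. Write a $k$-vector as $\xi=\xi'+\xi''$, where $\xi''$ is the sum of the coordinate terms that involve $e_d$. Then
$$g_t\xi=e^{-kt}(\xi'+e^{dt}\xi'').\tag{9}$$

Let $\beta\in C_c(\mathcal C_k)$ be nonnegative with $\int\beta\,d\sigma=1$, and put
$$\nu_\beta=\int\nu_\xi\,\beta(\xi)\,d\sigma(\xi).$$
By (6), this probability measure has the continuous density $\sum_{\xi\in P_k(\Lambda)}\beta(\xi)$ with respect to $m$. The lattices for which $P_k(\Lambda)$ meets a given compact set form a closed set. Hence
$$\Lambda\in\operatorname{supp}\nu_\beta\quad\Longrightarrow\quad P_k(\Lambda)\cap\operatorname{supp}\beta\ne\emptyset.\tag{10}$$

**Definition.** A *$k$-sequence* is a sequence $(\nu_{\beta_q})_{q\ge1}$ of such measures for which there are numbers $H_q\to\infty$ and $\rho_q\in(0,1]$ with
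$$\beta_q\ll H_q^{-d}\rho_q^{-k},\qquad\text{and}\qquad\|\xi\|\asymp H_q,\quad\|\xi''\|\ll\rho_qH_q\quad\text{for }\xi\in\operatorname{supp}\beta_q.\tag{11}$$
The constants may depend on the sequence, but not on $q$. A *dual $k$-sequence* is the image of a $k$-sequence under $\Lambda\mapsto\Lambda^*$.

By Lemma 7(a), sequences of both kinds converge weakly to $m$. Put
$$r_n=e^{-dn},\qquad W_{k,n}(\Lambda)=\max_{0\le t\le n}\delta_k(g_t\Lambda)^{-d}.$$

**Lemma 8.** *There is $n_0=n_0(d)$ such that every $k$-sequence satisfies*
$$\nu_{\beta_q}\big(B(\Lambda,3r_n)\big)\ll r_n^NW_{k,n}(\Lambda),$$
*uniformly in $q\ge1$, $n\ge n_0$ and $\Lambda\in X$.*

*Proof.* Write $\beta,H,\rho,r$ for $\beta_q,H_q,\rho_q,r_n$, and let $m_G$ be Haar measure on $G$. The formula for the density of $\nu_\beta$ gives
$$\nu_\beta(B(\Lambda,3r))\ll H^{-d}\rho^{-k}\sum_{\xi\in P_k(\Lambda)}m_G\{g\in B_G(3r):g\xi\in\operatorname{supp}\beta\}.\tag{12}$$

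We first count the nonzero terms. Each has $\|\xi\|\ll H$ and $\|\xi''\|\ll(r+\rho)H$. Define $t\in[0,n]$ by $e^{-dt}=\max(r,\rho)$. By (9), $\|g_t\xi\|\ll e^{-kt}H$. Lemma 5, applied to $g_t\Lambda$, shows that the number of nonzero terms is
$$\ll H^d\max(r,\rho)^kW_{k,n}(\Lambda).$$

Next we bound one term. Let $v_1,\dots,v_k$ be an orthonormal basis of the subspace represented by $\xi$. For $\zeta\in\mathcal C_k$, the ratio $\|\zeta''\|/\|\zeta\|$ is the norm of the functional $x_d$ on the subspace represented by $\zeta$. So if $g\xi\in\operatorname{supp}\beta$, the last row $\ell$ of $g$ satisfies $|\ell\cdot v_i|\ll\rho$ for $1\le i\le k$.

For $n_0$ large, the $N$ entries of $g$ other than the upper left one are coordinates on $B_G(3r)$. In these coordinates $m_G$ is comparable to Lebesgue measure, and each coordinate lies in an interval of length $O(r)$. The row $\ell$ is confined to a set of volume $\ll r^{d-k}\min(r,\rho)^k$. So the term is $\ll r^{N-k}\min(r,\rho)^k$.

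Substitute both bounds into (12), and use $\max(r,\rho)\min(r,\rho)=r\rho$. ∎

**Proposition 9.** *For each $j\ge1$ let $(\nu_{j,q})_{q\ge1}$ be a $k_j$-sequence or a dual $k_j$-sequence. Put $\Theta_j(\Lambda)=\Psi_{k_j}(\Lambda)$ in the first case and $\Theta_j(\Lambda)=\Psi_{k_j}(\Lambda^*)$ in the second.*

*For each $l\ge1$ let $(A_{l,i})_{i\ge1}$ be closed subsets of $X$, and let $v_{l,i}>0$ satisfy $\sum_iv_{l,i}<\infty$. Assume that*
$$\nu_{j,q}(A_{l,i})\ll_{j,l}v_{l,i}\qquad\text{for all }q,i\text{ and all }l\le j.$$

*Then there are integers $q_j\ge j$ and a probability measure $\mu$ on $X$ such that $\mu$-almost every $\Lambda$ has the following properties.*

*(i) $\Lambda$ is totally irrational and lies in $\operatorname{supp}\nu_{j,q_j}$ for every $j$.*

*(ii) For each $l$, $\Lambda$ lies in the interior of $A_{l,i}$ for only finitely many $i$.*

*(iii) $\displaystyle\liminf_{r\to0}\frac{\log\mu(B(\Lambda,r))}{\log r}\ge N-\max_j\Theta_j(\Lambda)$.*

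*Proof.* **Step 1: the inequalities to be preserved.** For each $l\ge1$ choose $p_{l,i}>0$ with $\sum_ip_{l,i}<\infty$ and $v_{l,i}/p_{l,i}\to0$ as $i\to\infty$. Fix a probability density $f_0\in C_c(X)$, and let $K$ be its support.

We add one more family, with index $l=0$. Let $W_n(\Lambda)$ be the maximum over $j$ of $W_{k_j,n}(\Lambda)$ or $W_{k_j,n}(\Lambda^*)$, according to the kind of the $j$-th sequence. At most $2d-2$ different functions occur in this maximum. For each $n\ge n_0$ choose a finite $r_n$-net in $K$. Let $(A_{0,i},p_{0,i})_{i\ge1}$ enumerate the pairs
$$\big(B(z,3r_n),\ n\,r_n^NW_n(z)\big),\qquad n\ge n_0,\quad z\text{ in the }n\text{-th net}.$$
The hypothesis and Lemma 8 give, for every $j\ge1$,
$$\lim_{i\to\infty}\ \sup_q\frac{\nu_{j,q}(A_{l,i})}{p_{l,i}}=0\qquad(0\le l\le j).\tag{13}$$

The lattices that are not totally irrational form a countable union of compact $m$-null sets. Call these sets $Z_1,Z_2,\dots$.

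**Step 2: induction.** For $j\ge1$ we construct integers $q_j\ge j$, probability measures $\mu_j=f_jm$ with $f_j\in C_c(X)$, and constants $C_l$ independent of $j$, such that
$$\operatorname{supp}f_j\subset(\operatorname{supp}f_{j-1}\cap\operatorname{supp}\nu_{j,q_j})\setminus Z_j,\tag{14}$$
$$\mu_j(A_{l,i})<C_lp_{l,i}\qquad(0\le l\le j,\ i\ge1).\tag{15}$$

Suppose $f_{j-1}$ has been constructed. Since $\nu_{j,q}(Z_j)=0$, there is a continuous function $\chi_q:X\to[0,1]$, with support disjoint from $Z_j$, such that $\int\chi_q\,d\nu_{j,q}>1-1/q$. For every bounded continuous $F$,
$$\int Ff_{j-1}\chi_q\,d\nu_{j,q}\longrightarrow\int Ff_{j-1}\,dm\qquad(q\to\infty).$$
For large $q$, let $\mu^{(q)}$ be the measure $f_{j-1}\chi_q\nu_{j,q}$ divided by its total mass. Then $\mu^{(q)}\to f_{j-1}m$ weakly, and for all large $q$
$$\mu^{(q)}\le2(\max f_{j-1})\,\nu_{j,q}.\tag{16}$$

Suppose $j\ge2$, so that $C_0,\dots,C_{j-1}$ are already fixed. By (13) and (16), for all large $q$ the inequality
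$$\mu^{(q)}(A_{l,i})<C_lp_{l,i}$$
holds for all pairs $(l,i)$ with $l<j$ outside a finite set that does not depend on $q$. For each of the remaining pairs, the set $A_{l,i}$ is closed, so weak convergence gives
$$\limsup_{q\to\infty}\mu^{(q)}(A_{l,i})\le\mu_{j-1}(A_{l,i})<C_lp_{l,i}.$$
Hence all these inequalities hold once $q$ is large enough. If $j=1$, there are no inequalities to preserve.

Fix such a $q=q_j\ge j$ and put $\mu_j=\mu^{(q_j)}$. Its density is continuous and satisfies (14). By (13) and (16), the ratios $\mu_j(A_{j,i})/p_{j,i}$ are bounded in $i$. Choose $C_j$ larger than their supremum. If $j=1$, choose $C_0$ in the same way. This gives (15).

**Step 3: the limit.** All the $\mu_j$ are supported in the compact set $K$, so a subsequence converges weakly to a probability measure $\mu$. By (14), $\operatorname{supp}\mu\subset\operatorname{supp}f_j$ for every $j$, and (i) follows. By (15),
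$$\mu(\operatorname{int}A_{l,i})\le C_lp_{l,i}\qquad(l\ge0,\ i\ge1).$$
For $l\ge1$, the Borel–Cantelli lemma gives (ii).

Let $\Lambda\in K$, and let $z$ be a point of the $n$-th net within distance $r_n$ of $\Lambda$. Then $B(\Lambda,r_n)\subset\operatorname{int}B(z,3r_n)$, and $W_n(z)\asymp W_n(\Lambda)$ by (2). Thus
$$\mu(B(\Lambda,r_n))\ll n\,r_n^NW_n(\Lambda).$$
Put $\Theta=\max_j\Theta_j(\Lambda)\ge0$. The definition of $\Psi_k$, applied along the ray $\tau=tu$, gives $W_n(\Lambda)\ll_{\Lambda,\varepsilon}r_n^{-\Theta-\varepsilon}$ for every $\varepsilon>0$. Since $r_{n+1}/r_n$ is constant, (iii) follows. ∎

We combine (iii) with the mass distribution principle [Fa, Chapter 4]: if the lower limit in (iii) is at least $s$ for $\mu$-almost every $\Lambda$, then every set of full $\mu$-measure has Hausdorff dimension at least $s$.

## 5. Proofs of Theorems 1 and 2

### Proof of Theorem 2

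Admissibility is necessary by Lemma 4. Let $(a,b)$ be admissible, and let $M$ be its largest coordinate. Since duality is an isometry, Proposition 6 gives $\dim_HX(a,b)\le N-M$. It remains to prove the lower bound. As $N-M>0$, this will also show that $X(a,b)$ is nonempty.

**Step 1: the sequences.** Fix $k$. Choose a probability density $\beta\in C_c(\mathcal C_k)$ supported in the nonempty open set where all Plücker coordinates are nonzero. Put
$$\varepsilon_q=qe^{-a_kq},\qquad\beta_q(\xi)=\varepsilon_q^{-d}\beta(\varepsilon_q^{-1}g_q\xi).$$
By (7) and the invariance of $\sigma$, each $\beta_q$ is a probability density. Its support consists of the vectors $\xi=\varepsilon_qg_q^{-1}\eta$ with $\eta\in\operatorname{supp}\beta$. By (9), conditions (11) hold with
$$H_q=\varepsilon_qe^{kq},\qquad\rho_q=e^{-dq}.$$
Also $H_q\ge q$, because $a_k\le k$. So $(\nu_{\beta_q})$ is a $k$-sequence. By (10),
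$$\Lambda\in\operatorname{supp}\nu_{\beta_q}\quad\Longrightarrow\quad h_k(\Lambda,qu)\ge a_kq-\log q-O(1).\tag{17}$$

**Step 2: control in every direction.** Let $\xi\in\operatorname{supp}\beta_q$ and $\tau\in\mathfrak a$. Put
$$t=\frac{\tau_1+\dots+\tau_{d-1}}{d-1}=\frac{-\tau_d}{d-1},\qquad\theta(\tau)=\min\Big(|\tau|_+,\ \frac{|-\tau|_+}{d-1}\Big).$$
Then $\theta(\tau)\ge\max(t,0)$. The Plücker coordinate of $D_\tau\xi$ indexed by a $k$-element set $I$ has absolute value
$$\asymp\varepsilon_q\exp\sum_{i\in I}(qu_i-\tau_i).$$
The mean of the sum over all $I$ is $0$. Its mean over the sets $I\subset\{1,\dots,d-1\}$ is $k(q-t)$. The largest sum is at least each of these means. Using $0\le a_k\le k$, we get
$$\|D_\tau\xi\|\gg\exp\big(-a_kq+k\max(0,q-t)\big)\ge e^{-a_kt}.$$
Hence, uniformly in $q$ and $\tau$,
$$\min(1,\|D_\tau\xi\|)\gg e^{-a_k\theta(\tau)}.\tag{18}$$

For $1\le i\le d-1$ and $\tau\in\mathfrak a_{\mathbb Z}$ define
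$$M_i(\tau)=\min\big(a_i|\tau|_+,\ b_{d-i}|-\tau|_+\big),\qquad \mathcal B_{i,\tau}=\big\{\Lambda:h_i(\Lambda,\tau)\ge M_i(\tau)+\sqrt{|\tau|}\big\}.$$
The sets $\mathcal B_{i,\tau}$ are closed. By (5) and (A2),
$$c_{ik}a_k\theta(\tau)\le a_i\theta(\tau)\le M_i(\tau).$$
So (18) gives $e^{-M_i(\tau)}\ll\min(1,\|D_\tau\xi\|)^{c_{ik}}$. Apply Lemma 7(b) to $(D_\tau)_*\nu_\xi=\nu_{D_\tau\xi}$ and integrate over $\xi$. Uniformly in $q$, we obtain
$$\nu_{\beta_q}(\mathcal B_{i,\tau})\ll e^{-\sqrt{|\tau|}/d}.\tag{19}$$
The right side is summable over all $(i,\tau)$.

**Step 3: the dual sequences.** The pair $(b,a)$ is also admissible. Carry out Steps 1 and 2 for it, and push the measures forward by $\Lambda\mapsto\Lambda^*$. For each $k$ this gives a dual $k$-sequence. On the support of its $q$-th measure,
$$h_k(\Lambda^*,qu)\ge b_kq-\log q-O(1).\tag{20}$$
By (3), duality maps the set $\mathcal B_{d-i,-\tau}$ defined from $(b,a)$ onto the set $\mathcal B_{i,\tau}$ defined from $(a,b)$. So the dual sequences also satisfy (19), with the original sets $\mathcal B_{i,\tau}$.

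**Step 4: conclusion.** Apply Proposition 9 to a list in which each of these $2d-2$ sequences occurs infinitely often. For every $l$, use the family of all the sets $\mathcal B_{i,\tau}$. Let $\Lambda$ satisfy (i)–(iii).

By (i), (17) and (20), the lattice $\Lambda$ is totally irrational, and $\Psi_k(\Lambda)\ge a_k$ and $\Psi_k(\Lambda^*)\ge b_k$ for all $k$. By (ii) and the continuity of $h_i$,
$$h_i(\Lambda,\tau)\le M_i(\tau)+\sqrt{|\tau|}$$
for all $i$ and all but finitely many $\tau\in\mathfrak a_{\mathbb Z}$. This gives $\Psi_i(\Lambda)\le a_i$ and, by (3), $\Psi_{d-i}(\Lambda^*)\le b_{d-i}$.

So $\mu$-almost every lattice is a totally irrational element of $X(a,b)$, and the lower limit in (iii) is at least $N-M$. The mass distribution principle completes the proof. ∎

### Proof of Theorem 1

By (A1) and (A2), admissible pairs satisfy
$$a_1\le(d-1)b_{d-1}\le(d-1)^2b_1,$$
and likewise with $a$ and $b$ interchanged. So Lemma 4 shows that (1) is necessary.

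Conversely, assume (1), and put $\psi=x/(1+x)$ and $\psi^*=y/(1+y)$. Define
$$a_k=\max\Big(\frac{(d-k)\psi}{d-1},\ \frac{k\psi^*}{(d-1)^2}\Big),\qquad b_k=\max\Big(\frac{(d-k)\psi^*}{d-1},\ \frac{k\psi}{(d-1)^2}\Big).$$
By (1), $a_1=\psi$ and $b_1=\psi^*$. Each expression inside a maximum has the two monotonicity properties in (A1), so $a$ and $b$ have them too. Moreover,
$$(d-1)b_{d-k}=\max\Big(k\psi^*,\ \frac{(d-k)\psi}{d-1}\Big)\ge a_k,$$
and symmetrically $(d-1)a_{d-k}\ge b_k$. So $(a,b)$ is admissible. Its largest coordinate is $\max(\psi,\psi^*)$.

By Lemma 4, every lattice in $X(a,b)$ has $\omega(\Lambda)=x$ and $\omega(\Lambda^*)=y$. By Theorem 2, the totally irrational ones form a set of dimension
$$N-\max(\psi,\psi^*)=d^2-2+\frac1{1+\max(x,y)}.$$
Proposition 6 with $k=1$, applied to $\Lambda$ and to $\Lambda^*$, gives the matching upper bound. For the last assertion of the theorem, take $x=y=\lambda$ and use Proposition 6 again. ∎

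## 6. Proof of Theorem 3

The function $\varphi$ tends to $0$, so $\lambda\ge0$. Every $\Lambda\in\operatorname{Exact}(\varphi)$ has $\omega(\Lambda)\ge\lambda$, so the upper bound follows from Theorem 1. For the lower bound we use Proposition 9 with $1$-sequences only. Implied constants may now depend on $\varphi$.

**Step 1: the sets to avoid.** For $l,n\ge1$ put $\varepsilon_l=2^{-l}$ and
$$\varphi_l(t)=\max\big((1-\varepsilon_l)\varphi(t),\ t^{-\lambda-2\varepsilon_l}\big),$$
$$S_{l,n}=\{x\in\mathbb R^d:\ 2^n\le|x|\le2^{n+2},\ \Pi(x)\le\varphi_l(|x|)\}.$$
Let $A_{l,n}$ be the set of lattices that meet $S_{l,n}$. It is closed, because $S_{l,n}$ is compact.

We use the elementary estimate
$$\operatorname{vol}\{y\in[-1,1]^{d-1}:|y_1\cdots y_{d-1}|\le\eta\}\ll\eta(1+|\log\eta|)^{d-2}.$$
Apply it on each face of the cube $|x|=t$, rescaled by $1/t$, with $\eta=(\varphi_l(t)/t)^d$. For $2^n\le t\le2^{n+2}$ we have $|\log\eta|\ll n$. Integrating over $t$ gives
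$$\operatorname{vol}S_{l,n}\ll v_{l,n}:=n^{d-2}\varphi_l(2^n)^d.$$
The hypothesis on $\varphi$, together with $\lambda+2\varepsilon_l>0$, shows that $\sum_nv_{l,n}<\infty$.

**Step 2: the sequences.** Fix $j\ge1$. The function $t^{\lambda+\varepsilon_j}\varphi(t)$ is continuous and unbounded. So there are arbitrarily large $H$ at which it is at least $1$ and attains its maximum over $[1,H]$. For these $H$,
$$\varphi(H)\ge H^{-\lambda-\varepsilon_j},\qquad\varphi(H/2)\le2^{\lambda+1}\varphi(H).\tag{21}$$

Let $E_H$ be the open set of $\xi\in\mathbb R^d$ with
$$H/2<\xi_1,\dots,\xi_{d-1}<H,\qquad0<\xi_d<1,\qquad(1-\varepsilon_j)\varphi(|\xi|)<\Pi(\xi)<\varphi(|\xi|).$$
Take $H$ large. Then $|\xi|$ does not depend on $\xi_d$, and $\varphi(|\xi|)\asymp\varphi(H)$ by (21). Put $\rho=(\varphi(H)/H)^d$. For fixed $\xi_1,\dots,\xi_{d-1}$, the coordinate $\xi_d$ ranges over an interval whose length and endpoints are $\asymp_j\rho H$. Hence $\operatorname{vol}E_H\asymp_jH^d\rho$.

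Choose a continuous probability density $\beta$, compactly supported in $E_H$, with $\beta\le2/\sigma(E_H)$. It satisfies (11) with $k=1$, with constants depending on $j$ but not on $H$. Let $H$ run through sufficiently large values $H_{j,q}\ge q$ that satisfy (21). We obtain a $1$-sequence $(\nu_{j,q})_{q\ge1}$.

Let $l\le j$ and $\xi\in E_H$. Then $\Pi(\xi)>(1-\varepsilon_l)\varphi(|\xi|)$. Since $H$ is large in terms of $j$, (21) also gives
$$\Pi(\xi)>\tfrac12H^{-\lambda-\varepsilon_j}>|\xi|^{-\lambda-2\varepsilon_j}\ge|\xi|^{-\lambda-2\varepsilon_l}.$$
Thus $\Pi(\xi)>\varphi_l(|\xi|)$. As $\varphi_l$ is non-increasing, the same inequality holds for all nonzero integer multiples of $\xi$. So $S_{l,n}$ is disjoint from $\mathbb Z\xi$, and Lemma 7(c) yields
$$\nu_{j,q}(A_{l,n})\le\operatorname{vol}S_{l,n}\ll v_{l,n}\qquad(l\le j).$$

**Step 3: conclusion.** Apply Proposition 9, and let $\Lambda$ satisfy (i)–(iii). By (i) and (10), $\Lambda$ has arbitrarily large points with $\Pi(x)<\varphi(|x|)$.

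A point with $|x|>2$ and $\Pi(x)<\varphi_l(|x|)$ is interior to some $S_{l,n}$. A lattice containing that point is then interior to $A_{l,n}$. So by (ii), for each $l$ the lattice $\Lambda$ has only finitely many points with $\Pi(x)<\varphi_l(|x|)$.

It follows that $\Lambda\in\operatorname{Exact}(\varphi)$ and $\omega(\Lambda)\le\lambda$. By Lemma 4, the lower limit in (iii) is at least $N-\lambda/(1+\lambda)$. The mass distribution principle gives
$$\dim_H\operatorname{Exact}(\varphi)\ge d^2-2+\frac1{1+\lambda}.\qquad∎$$
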